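\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\QSym}{\mathit{QSym}}
\newcommand{\WQSym}{\mathbf{WQSym}}
\newcommand{\Gnc}{\Gamma^{\mathrm{nc}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\CIE}{CIE}
\DeclareMathOperator{\Des}{Des}

\title{Cyclic inclusion-exclusion via acyclic reorientations}
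\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'eray proved that cyclic inclusion-exclusion generates all linear relations
between the quasi-symmetric functions attached to acyclic directed graphs.
We obtain this theorem by writing a graph as a monomial and expanding one product.
The expansion shows that Stanley's decomposition by linear extensions
already holds modulo cyclic inclusion-exclusion.

Three more short lemmas give the noncommutative and bipartite versions
of the theorem simultaneously.
They also give an elementary proof that the noncommutative lift of Luoto's basis
is a $\Z$-basis.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an acyclic directed graph on $[n]=\{1,\dots,n\}$.
The theory of $P$-partitions of Stanley \cite{Stanley} and Gessel \cite{Gessel}
attaches to it the quasi-symmetric function
\[
\Gamma(G)=\sum_f x_{f(1)}\cdots x_{f(n)},
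\]
summed over the maps $f$ from $[n]$ to $\N=\{1,2,\dots\}$
with $f(i)\le f(j)$ for each edge $(i,j)$.
This series ignores the names of the vertices, so $\Gamma$ defines a linear map
on formal combinations of unlabeled acyclic graphs.
\medskip

Every cycle in the undirected graph underlying $G$ gives an alternating sum
of subgraphs of $G$, called a \emph{cyclic inclusion-exclusion element}.
These sums were first used in the study of Kerov polynomials \cite{FerayKerov}
and of Greene's rational functions \cite{BF}.
The main theorem of F\'eray's paper \cite[Theorem 2]{Feray} states that $\Gamma$
is surjective and that these elements span its kernel.
(Surjectivity was known to Stanley \cite{StanleyDescent}.)
Our purpose is to give a simpler proof of this theorem (Theorem~\ref{thm:main})
and of its three variants (Theorem~\ref{thm:variants}), which concern:
\begin{itemize}
\item labeled graphs and noncommuting variables \cite[Theorem 1]{Feray};
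\item bipartite graphs, labeled or not \cite[Theorems 3 and 4]{Feray}.
\end{itemize}
\medskip

The only earlier proof that we know is that of \cite{Feray};
see also the extended abstract \cite{FerayFPSAC}.
It adds edges to a graph, following a case analysis, until a normal form is reached,
and then shows that the normal forms have independent images
by three successive unitriangular changes of basis.
The bipartite case is treated anew, with other normal forms and
another triangularity argument.
It also relies on a basis theorem from \cite{AFNT}, proved with virtual alphabets.

We proceed differently.
A graph is regarded as the product of variables $u_e$ indexed by its edges.
We multiply it by $u_e+(1-u_e)$ for each missing edge $e$ of a larger acyclic graph $K$.
The terms of the expansion correspond to the reorientations of $K$, and those
with a directed cycle vanish modulo cyclic inclusion-exclusion (Lemma~\ref{lem:key}).
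When $K$ is complete, the remaining terms are sent to Gessel's fundamental basis,
and the main theorem follows without any induction.
For the variants, we take $K$ complete bipartite and place the bipartite and
non-restricted quotients in a single chain of surjections.
The two ends of the chain have the same rank, so no linear independence has to be checked.
The normal forms of \cite{Feray}, and the bases they provide, play no role.
\medskip

Several of our ingredients have precedents.
Computing with indicator functions of half-spaces and their complements is the method
of Varchenko and Gel'fand \cite{VG} (see also \cite{DB}), and Lemma~\ref{lem:key}
is in essence the spanning half of their presentation of the ring of functions on chambers,
for the graphic arrangement of $K$.
Formula \eqref{eq:fund} lifts the fundamental expansion of Stanley and Gessel
from series to graphs, and Lemma~\ref{lem:span} likewise lifts
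\cite[Lemma 5.4 and Proposition 5.8]{Feray}.
The reduction in Lemma~\ref{lem:bip} is that of the subdivision algebra
of M\'esz\'aros \cite{Meszaros}, with parameter $\beta=-1$.
The identity that detects equalities in Lemma~\ref{lem:onto} appears, for cones,
in \cite[Section 3]{BFLR}.
None of these results is assumed below.
\medskip

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:cie} contains the key lemma.
We prove the main theorem in Section~\ref{sec:main} and its variants in
Section~\ref{sec:variants}.
In Section~\ref{sec:luoto}, the basis theorem of \cite{AFNT} is recovered as a corollary.

\section{Preliminaries}\label{sec:prelim}

All maps preserve the degree, and degree $0$ is trivial, so we fix $n\ge1$ throughout.
The ring of coefficients $R$ is $\Z$ or any field.

\subsection{Graphs as monomials}
A \emph{graph} is a loopless directed graph on $[n]$, identified with its set of edges.
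It is \emph{acyclic} if it has no directed cycle or, equivalently,
if its vertices can be listed so that every edge points forward.
It is \emph{bipartite} if it is contained in $V\times W$ for some decomposition
$[n]=V\sqcup W$ or, equivalently, if it has no two edges of the form $(a,b)$, $(b,c)$.

Take commuting indeterminates $u_e=u_{ij}$, one for each pair $e=(i,j)$ with $i\ne j$,
and identify a graph $G$ with the squarefree monomial $\prod_{e\in G}u_e$.
Let $\G$ be the span of the acyclic graphs and $\G_b\subseteq\G$ that of the bipartite graphs.
Identifying isomorphic graphs gives the modules $\ov\G$ and $\ov\G_b$ of unlabeled graphs.
A bar always denotes the image under $\G\to\ov\G$.

\subsection{Quasi-symmetric and word quasi-symmetric functions}
For $S\subseteq[n-1]$, let $F_S$ be the sum of the monomials $x_{i_1}\cdots x_{i_n}$
such that $i_1\le\dots\le i_n$ and $i_k<i_{k+1}$ for $k\in S$.
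Define $M_S$ by requiring in addition that $i_k=i_{k+1}$ for $k\notin S$.
The $M_S$ form a basis of the module $\QSym_n$ of quasi-symmetric functions of degree $n$.
So do the \emph{fundamental} functions $F_S$, since $F_S=\sum_{S'\supseteq S}M_{S'}$.

A \emph{set composition} $\II=(I_1,\dots,I_r)$ is an ordered partition of $[n]$
into non-empty blocks.
With noncommuting variables $a_1,a_2,\dots$, let $\M_\II$ be the sum of the words
$a_{f(1)}\cdots a_{f(n)}$ over the maps $f:[n]\to\N$ that are constant on each block
and increase strictly from one block to the next.
The $\M_\II$ form a basis of the module $\WQSym_n$ of word quasi-symmetric functions
of degree $n$.
Letting the variables commute sends this basis onto the basis $(M_S)$.

\subsection{Gessel's morphism}
For $P\in\G$ and $f:[n]\to\N$, let $P(f)$ be the value of the polynomial $P$ at
\[
u_{ij}=\begin{cases}1&\text{if }f(i)\le f(j),\\ 0&\text{if }f(i)>f(j).\end{cases}
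\]
The linear maps $\Gnc:\G\to\WQSym_n$ and $\Gamma:\ov\G\to\QSym_n$ of \cite{Feray} are
\[
\Gnc(P)=\sum_f P(f)\,a_{f(1)}\cdots a_{f(n)},\qquad
\Gamma(\ov P)=\sum_f P(f)\,x_{f(1)}\cdots x_{f(n)}.
\]
Thus a factor $u_{ij}$ imposes $f(i)\le f(j)$, and a factor $1-u_{ji}$ imposes $f(i)<f(j)$.

\section{Cyclic inclusion-exclusion}\label{sec:cie}

\subsection{Definition and example}
A \emph{cycle} of an acyclic graph $G$ is a list $C=(v_1,\dots,v_k)$ of $k\ge3$
distinct vertices such that, for each $i$ modulo $k$, one of the pairs $(v_i,v_{i+1})$
and $(v_{i+1},v_i)$ is an edge of $G$.
Let $C^+$ be the set of these edges of the first kind and $C^-$ the set of those of the second.
The associated cyclic inclusion-exclusion element is
\begin{equation}\label{eq:cie}
\CIE_{G,C}=\sum_{D\subseteq C^+}(-1)^{|D|}\,(G\setminus D)
=\prod_{e\in G\setminus C^+}u_e\prod_{e\in C^+}(u_e-1).
\end{equation}
Let $\CC\subseteq\G$ be the span of all these elements, and $\CC_b\subseteq\G_b$
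the span of those with $G$ bipartite.

\begin{example}
Suppose that $H\sqcup\{(a,b),(b,c),(a,c)\}$ is acyclic.
Its cycles $(a,c,b)$ and $(a,b,c)$ give the elements
$Hu_{ab}u_{bc}(u_{ac}-1)$ and $Hu_{ac}(u_{ab}-1)(u_{bc}-1)$. Hence
\begin{equation}\label{eq:triangle}
Hu_{ab}u_{bc}\equiv Hu_{ab}u_{bc}u_{ac}\equiv Hu_{ac}(u_{ab}+u_{bc}-1)\pmod{\CC}.
\end{equation}
\end{example}

\subsection{The easy inclusion}
The next statement is \cite[Proposition 3.2]{Feray}.
The argument is F\'eray's, shortened by the product form \eqref{eq:cie}.

\begin{proposition}\label{prop:easy}
The map $\Gnc$ vanishes on $\CC$, and $\Gamma$ vanishes on $\ov\CC$.
\end{proposition}

\begin{proof}
If $\CIE_{G,C}(f)\ne0$, then $f(v_i)>f(v_{i+1})$ at each step of $C$ that uses
an edge of $C^+$, and $f(v_i)\ge f(v_{i+1})$ at the other steps.
As $G$ is acyclic, $C^+$ is non-empty, and we get the contradiction $f(v_1)>f(v_1)$.
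\end{proof}

\subsection{The key lemma}
Fix an acyclic graph $K$, and let $\CC(K)$ be the span of the $\CIE_{G,C}$ with $G\subseteq K$.
A \emph{reorientation} of $K$ is a graph obtained by reversing some of its edges.
If $H$ is contained in a reorientation of $K$, we set
\[
\br{H}_K=\prod_{(i,j)\in H\cap K}u_{ij}\prod_{(i,j)\in H\setminus K}(1-u_{ji}).
\]
This is a signed sum of subgraphs of $K$, and it equals $H$ when $H\subseteq K$.

\begin{lemma}\label{lem:key}
Modulo $\CC(K)$, we have $\br{H}_K\equiv\sum_O\br{O}_K$,
where $O$ runs over the acyclic reorientations of $K$ that contain $H$.
\end{lemma}

\begin{proof}
Multiply $\br{H}_K$ by $1=u_e+(1-u_e)$ for each edge $e$ of $K$
that occurs in $H$ in neither direction.
Expanding gives the sum of $\br{O}_K$ over all reorientations $O\supseteq H$.

Suppose that $O$ has a directed cycle.
Read backwards, it is a cycle $C$ of $K$ whose edges reversed in $O$ are exactly those of $C^+$.
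So its edges contribute the factor $\prod_{e\in C^-}u_e\prod_{e\in C^+}(1-u_e)$ to $\br{O}_K$.
The other factors expand into a signed sum of graphs $G\subseteq K$ sharing no edge with $C$.
By \eqref{eq:cie}, $\br{O}_K$ is a signed sum of the elements
$\CIE_{G\cup C^+\cup C^-,\,C}$, so it lies in $\CC(K)$.
\end{proof}

\section{The kernel in the unlabeled non-restricted case}\label{sec:main}

\subsection{The elements $Z_S$}
For $S\subseteq[n-1]$, set
\[
Z_S=\prod_{k\in[n-1]\setminus S}u_{k,k+1}\ \prod_{k\in S}(1-u_{k+1,k}).
\]
Its monomials are oriented subgraphs of a path, so $Z_S\in\G$.
Its factors impose exactly the inequalities that define $F_S$, so $\Gamma(\ov{Z_S})=F_S$.

\subsection{Main result}

\begin{theorem}[F\'eray]\label{thm:main}
The map $\Gamma:\ov\G\to\QSym_n$ is surjective, with kernel $\ov\CC$.
\end{theorem}

\begin{proof}
Take $K=\{(i,j):1\le i<j\le n\}$.
Its acyclic reorientations are the total orders $O_\sigma=\{(\sigma_k,\sigma_l):k<l\}$,
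one for each permutation $\sigma$ of $[n]$.
Among them, only $O_\sigma$ contains the path $P_\sigma=\{(\sigma_k,\sigma_{k+1}):k<n\}$.
Every unlabeled acyclic graph has a labeling $G\subseteq K$.
Applying Lemma~\ref{lem:key} to $G$, and then to each $P_\sigma$, we get
\[
G\equiv\sum_{\sigma:\,G\subseteq O_\sigma}\br{O_\sigma}_K
\equiv\sum_{\sigma:\,G\subseteq O_\sigma}\br{P_\sigma}_K\pmod{\CC}.
\]
Renaming each vertex $\sigma_k$ as $k$ turns $\br{P_\sigma}_K$ into $Z_{\Des(\sigma)}$,
where $\Des(\sigma)=\{k:\sigma_k>\sigma_{k+1}\}$. Therefore
\begin{equation}\label{eq:fund}
\ov G\equiv\sum_{\sigma:\,G\subseteq O_\sigma}\ov{Z_{\Des(\sigma)}}\pmod{\ov\CC},
\end{equation}
and the $\ov{Z_S}$ span $\ov\G/\ov\CC$.
By Proposition~\ref{prop:easy}, $\Gamma$ induces a map $\ov\G/\ov\CC\to\QSym_n$.
It sends the spanning family $(\ov{Z_S})$ to the basis $(F_S)$, so it is an isomorphism.
\end{proof}

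\begin{example}
For $n=3$ and $G=u_{12}u_{13}$, the relevant permutations are $123$ and $132$.
The proof gives $G\equiv u_{12}u_{23}+u_{13}(1-u_{23})$, in agreement with \eqref{eq:triangle}.
Exchanging the labels $2$ and $3$ in the last term yields
$\ov G\equiv\ov{Z_\emptyset}+\ov{Z_{\{2\}}}$.
\end{example}

\section{The kernel in the labeled and bipartite cases}\label{sec:variants}

\subsection{A generating family for the bipartite quotient}
For a set composition $\II$, define an element of $\G_b$ by
\[
E_\II=\prod_{p<q}\ \prod_{e\in I_p\times I_q}u_e\ \cdot\
\prod_{p>q}\ \prod_{e\in I_p\times I_q}(1-u_e),
\]
where, in both products, $p$ is odd and $q$ is even.

\begin{lemma}\label{lem:span}
The elements $E_\II$ span $\G_b/\CC_b$.
\end{lemma}

\begin{proof}
Let $B$ be a bipartite graph, $W$ the set of its vertices with an incoming edge,
and $V=[n]\setminus W$.
Take $K=V\times W$, so that $B\subseteq K$ and $\CC(K)\subseteq\CC_b$.
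By Lemma~\ref{lem:key}, $B$ is congruent to the sum of $\br{O}_K$
over the acyclic reorientations $O\supseteq B$.
Given such an $O$, list the vertices so that its edges point forward.
The first vertex has no incoming edge, so it lies in $V$.
Cut the list into maximal runs of vertices of $V$ or of $W$.
This gives a set composition $\II$ whose odd-indexed blocks make up $V$
and whose even-indexed blocks make up $W$.
An edge of $K$ from $I_p$ to $I_q$ is reversed in $O$ exactly when $p>q$,
so $\br{O}_K=E_\II$.
\end{proof}

\subsection{Reduction to bipartite graphs}

\begin{lemma}\label{lem:bip}
The bipartite graphs span $\G/\CC$.
\end{lemma}

\begin{proof}
Every acyclic graph is contained in $T=\{(i,j):h(i)<h(j)\}$ for some permutation $h$ of $[n]$.
Fix $h$, give each $(i,j)\in T$ the positive weight $n-h(j)+h(i)$,
and argue by induction on the total weight of $G\subseteq T$.
If $G$ is not bipartite, it has edges $(a,b)$ and $(b,c)$.
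Put $H=G\setminus\{(a,b),(b,c),(a,c)\}$.
Whether or not $(a,c)\in G$, relation \eqref{eq:triangle} gives
\[
G\equiv Hu_{ac}u_{ab}+Hu_{ac}u_{bc}-Hu_{ac}\pmod{\CC}.
\]
The edge $(a,c)\in T$ is lighter than each of $(a,b)$ and $(b,c)$,
so these three subgraphs of $T$ are lighter than $G$.
\end{proof}

\subsection{Surjectivity}

\begin{lemma}\label{lem:onto}
The map $\Gnc:\G\to\WQSym_n$ is surjective.
\end{lemma}

\begin{proof}
Given a set composition $\II$, list the elements of $[n]$ block after block.
Let $Y$ be the product, over the $n-1$ pairs of consecutive entries $i,j$ of this list,
of the factors
\[
\begin{cases}
u_{ij}+u_{ji}-1&\text{if $i$ and $j$ are in the same block},\\
1-u_{ji}&\text{if $j$ is in the block following that of $i$}.
\end{cases}
\]
The monomials of $Y$ are oriented subgraphs of a path, so $Y\in\G$.
The first factor is the indicator of $f(i)=f(j)$ and the second that of $f(i)<f(j)$.
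Hence $\Gnc(Y)=\M_\II$.
\end{proof}

\subsection{The three variants of the main result}

\begin{theorem}[F\'eray]\label{thm:variants}
The maps
\[
\Gnc:\G\to\WQSym_n,\qquad \Gnc:\G_b\to\WQSym_n,\qquad \Gamma:\ov\G_b\to\QSym_n
\]
are surjective, with respective kernels $\CC$, $\CC_b$ and $\ov\CC_b$.
\end{theorem}

\begin{proof}
Let $d$ be the number of set compositions of $[n]$, and consider the chain
\begin{equation}\label{eq:chain}
R^{d}\longrightarrow\G_b/\CC_b\longrightarrow\G/\CC\longrightarrow\WQSym_n.
\end{equation}
The first map sends the standard basis to the $E_\II$, the second is induced by inclusion,
and the third by $\Gnc$ (Proposition~\ref{prop:easy}).
They are surjective by Lemmas~\ref{lem:span}, \ref{lem:bip} and \ref{lem:onto} respectively.
Their composite is a surjection between free modules of the same finite rank $d$,
hence a bijection.
So all three maps are bijective, which proves the first two claims.

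Forgetting the labels and letting the variables commute preserves these surjections.
Moreover, $\ov{E_\II}$ depends only on the sequence of block sizes of $\II$,
and there are $2^{n-1}$ such sequences. We thus obtain surjections
\[
R^{2^{n-1}}\longrightarrow\ov\G_b/\ov\CC_b\longrightarrow\ov\G/\ov\CC\longrightarrow\QSym_n.
\]
As $\QSym_n$ has rank $2^{n-1}$, they are again bijective, which proves the third claim.
\end{proof}

\section{Application to the noncommutative Luoto basis}\label{sec:luoto}

For a set composition $\II$, let $\NN_\II$ be the sum of the words
$a_{f(1)}\cdots a_{f(n)}$ over the maps $f$ such that, whenever $i\in I_p$ and $j\in I_{p+1}$,
we have $f(i)\le f(j)$ if $p$ is odd and $f(i)<f(j)$ if $p$ is even.
These functions lift a basis of $\QSym_n$ due to Luoto \cite{Luoto}.
The following result of Aval, F\'eray, Novelli and Thibon \cite{AFNT} is an input
to F\'eray's treatment of the bipartite case, and a more elementary proof of it
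is asked for in \cite[Remark 5.7]{Feray}.

\begin{corollary}
The functions $\NN_\II$ form a $\Z$-basis of $\WQSym_n$.
\end{corollary}

\begin{proof}
Between consecutive blocks, the factors of $E_\II$ impose exactly the inequalities
that define $\NN_\II$.
Since the blocks are non-empty, the inequalities imposed by the other factors
follow by transitivity.
Hence $\NN_\II=\Gnc(E_\II)$, and these functions are the images of the standard basis
under the isomorphism \eqref{eq:chain} with $R=\Z$.
\end{proof}

\end{document}
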